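\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}}

\title{A short proof of the swiss cheese conjecture}
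\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich conjectured, and Thomas proved, that the Hochschild cochain object of an $E_{d-1}$ algebra $A$ is universal among $E_d$ algebras acting on $A$. We give a short proof of Thomas's theorem in its strict form, for all $d\geq 1$, with units, and in the same model categories. The main step is to show that operations with at most one full disk generate the swiss cheese operad up to homotopy. This follows from an elementary fact about configurations in a half-space: when their heights are raised to a large power, any two interior points become separated by a cluster.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology of an associative algebra carries a product and a bracket, found by Gerstenhaber \cite{Ger}. By work of Cohen \cite{Coh}, this structure is an action of the homology of the little disks operad $E_2$. Deligne asked whether the action lifts to cochains. It does, as Kontsevich--Soibelman \cite{KS}, McClure--Smith \cite{MS} and others have shown. More generally, the Hochschild cochain object $\Hoch(A)$ of an $E_{d-1}$ algebra $A$ is an $E_d$ algebra, by Hu--Kriz--Voronov \cite{HKV} and Lurie \cite{Lur}.

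Kontsevich \cite{Kon} proposed that this structure comes from a universal property. He used Voronov's swiss cheese operad \cite{Vor} to say what it means for an $E_d$ algebra to act on $A$, and conjectured that $\Hoch(A)$ is the terminal example. For $d=1$ this is the homotopical form of a familiar statement: a $B$-module structure on a vector space $A$ is the same as an algebra map $B\to\hom(A,A)$.

Thomas \cite{Tho} proved the conjecture for all $d$. He constructed a model of the swiss cheese operad for which the category of actions on $A$ is isomorphic to the category of algebras over $\Hoch(A)$. For $d=2$ and chain complexes, the action on $A$ was constructed by Dolgushev--Tamarkin--Tsygan \cite{DTT}, and Batanin--Shoikhet \cite{BS} proved a strict universal property. De Leger \cite{DL} constructed an action in all dimensions using complete graph operads, leaving its universal property as a conjecture. In $\infty$-categories there is the theory of centers of Lurie \cite{Lur} and Ginot--Tradler--Zeinalian \cite{GTZ}, to which swiss cheese algebras are linked by the additivity theorem of Carmona--\v{S}vraka \cite{CS}. None of these results is used below.

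We keep Thomas's plan. The swiss cheese operad is graded by the number of full disks. The operad $F$ freely generated by its parts of degree $0$ and $1$ has the desired universal property for formal reasons. One must then prove that $F$ has the right homotopy type, and make a model of $E_d$ act on it. Most of the work in \cite{Tho} lies in these two steps, and we replace both.

For the first step, Thomas forgets one disk at a time and computes the fibers as coends over categories of trees. We instead cover $F$ by finitely many pieces, indexed by nested families of sets of inputs. These correspond to the open sets of configurations in which the same sets form clusters. The union of these open sets has the homotopy type of the whole configuration space.

For the second step, Thomas proves a cofibration theorem by filtering a category of weighted forests, and then builds an operad of level trees. We use the operad of operations on a single mapping path space, which needs neither.

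Several ingredients are borrowed. The module $A^{sc}$, the operad $\Sub$ and the formal argument of section~\ref{sec:universal} are versions of Thomas's. Nested clusters are the combinatorics of the Fulton--MacPherson compactification \cite{FM}, although we do not compactify. Pushing configurations into a decomposable subspace is familiar from Dunn's additivity theorem \cite{Dun}. Transferring structure through the endomorphism operad of a map is a standard method; see Berger--Moerdijk \cite{BM1}.

\subsection{Outline of the paper}
Section~\ref{sec:operad} defines the operads and states the theorem. Section~\ref{sec:hoch} builds the model for $\Hoch(A)$, and section~\ref{sec:universal} proves its universal property. Section~\ref{sec:Ed} constructs the $E_d$ action and finishes the proof, assuming that $F$ has the right homotopy type. That fact is proved in section~\ref{sec:equivalence}, which can be read directly after section~\ref{sec:operad}.

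\section{The swiss cheese operad}\label{sec:operad}

Spaces are compactly generated and weak Hausdorff. Operads are symmetric, are indexed by finite sets, and may have nullary operations. Fix $d\geq1$.

\subsection{Swiss cheese as a graded operad}

\begin{definition}
A \emph{graded operad} $X$ consists of spaces $X(P,Q)$, functorial in bijections of the finite sets $P$ and $Q$, together with a unit in $X(\emptyset,\{q\})$ and compositions
\[
\circ_q\colon X(P,Q)\times X(P',Q')\to X\big(P\sqcup P',(Q\setminus q)\sqcup Q'\big),\qquad q\in Q,
\]
satisfying the usual unit, associativity and equivariance axioms. Elements of $P$ are \emph{full labels}, elements of $Q$ are \emph{half labels}, and $|P|$ is the \emph{degree}. We write $X(L)=X(P,Q)$ for $L=P\sqcup Q$, and $X_P=X(P,-)$. The parts of degree $0$ and $1$ are denoted $X_0$ and $X_1$.
\end{definition}

Suppose an operad $E$ acts on the right on the full labels of $X$, compatibly with the compositions $\circ_q$. We then get a two-colored operad $X\rtimes E$. Its operations with half output are those of $X$. Its operations with full output are those of $E$, and have only full inputs.

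\begin{example}
Let $\HH=\mathbb R^{d-1}\times[0,\infty)$. A point $(u,h)\in\HH$ has \emph{height} $h$ and \emph{foot} $(u,0)$. A \emph{half-disk} is the intersection of $\HH$ with a closed ball centered on $\partial\HH$. Let $S(P,Q)$ be the space of configurations, inside the unit half-disk, of pairwise disjoint closed disks labeled by $P$ and half-disks labeled by $Q$. Insertion into half-disks makes $S$ a graded operad. Insertion into full disks is an action of the little disks operad $E_d$. The unital \emph{swiss cheese operad} is $SC_d=S\rtimes E_d$, and we identify $E_{d-1}$ with $S_0$.

Let $\Conf(L)$ be the space of injections $L\to\HH$ sending full labels to the interior and half labels to the boundary. As usual, the map $S(L)\to\Conf(L)$ recording the centers is a weak equivalence.
\end{example}

\begin{example}
Objects $B$ and $A$ of a topological symmetric monoidal category determine a graded operad
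\[
\End(B,A)(P,Q)=\map(B^{\otimes P}\otimes A^{\otimes Q},A).
\]
An $X\rtimes E$ algebra structure on $(B,A)$ consists of an $E$ algebra structure on $B$ and a map of graded operads $X\to\End(B,A)$ commuting with the actions of $E$. If it extends a given $X_0$ algebra structure on $A$, we call it an \emph{action of $B$ on $A$}. Actions on $A$ in a category $\calC$ form a category $\Alg^A_{X\rtimes E}(\calC)$, whose morphisms are the algebra maps that are the identity on $A$.
\end{example}

\subsection{Statement of the theorem}

\begin{theorem*}[Informal statement]
To give an action of an $E_d$ algebra $B$ on an $E_{d-1}$ algebra $A$ is to give a map of $E_d$ algebras $B\to\Hoch(A)$.
\end{theorem*}

For the precise statement, fix cofibrant topological operads $O$ and $\E$ with weak equivalences
\[
O\to E_{d-1},\qquad \E\to E_d.
\]
Any choices will do. Taking $O$ to be the Boardman--Vogt resolution \cite{BV} gives the setting of \cite{Tho}.

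\begin{theorem}[Thomas]\label{thm:main}
There is a two-colored operad $F\rtimes\E$ with $F_0=O$, connected to $SC_d$ by a zigzag of weak equivalences, with the following property. Let $\calC$ be as in notation~\ref{not:C}, and let $A$ be a cofibrant and fibrant $O$ algebra in $\calC$. Then there is a model $\Hoch(A)$ of the Hochschild cochain object which is an $\E$ algebra acting on $A$, and pulling back this action is an isomorphism of categories
\[
\Alg_{\E}(\calC)_{/\Hoch(A)}\;\cong\;\Alg^A_{F\rtimes\E}(\calC).
\]
\end{theorem}

Proposition~\ref{prop:hoch} provides the model of $\Hoch(A)$. Proposition~\ref{prop:universal} provides the isomorphism, and proposition~\ref{prop:zigzag} provides the zigzag.

\subsection{Defining $F$}

By a \emph{bimodule} over an operad $O$ we always mean an infinitesimal bimodule. This is a symmetric sequence $M$ with compositions $\mu\circ_q o$ and $o\circ_q\mu$, for $\mu\in M$ and $o\in O$, satisfying the operad axioms in which exactly one factor lies in $M$. Keeping only the compositions $\mu\circ_q o$ gives a \emph{right module}. A \emph{pair} $(O,M)$ is an operad with a bimodule. If $X$ is a graded operad, each $X_P$ is a bimodule over $X_0$.

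The functor $X\mapsto(X_0,X_1)$ has a left adjoint $(O,M)\mapsto F(O,M)$. A point of $F(O,M)(P,Q)$ is represented by a rooted tree with leaves $Q$. The tree has one vertex decorated by $M$ for each $i\in P$, and its other vertices are decorated by $O$. The relations delete identity vertices and contract edges having an end decorated by $O$. In particular the parts of degree $0$ and $1$ are $O$ and $M$.

Algebras over any colored operad in spaces form a model category whose weak equivalences and fibrations are those of the underlying spaces \cite[theorem 2.1]{BM2}. This applies to operads, graded operads and pairs, and to bimodules and right modules over a fixed operad. The functor $F(-,-)$ is then left Quillen. Bimodules and right modules are categories of continuous diagrams of spaces. In these two categories, mapping spaces out of a cofibrant object therefore preserve weak equivalences and trivial fibrations.

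Return to the fixed operad $O$. Forgetting the full disk is a weak equivalence of $O$ bimodules $S_1\to S_0$. Let $M$ be a cofibrant replacement of the homotopy pullback of $O\to S_0\leftarrow S_1$. It comes with weak equivalences of bimodules
\[
O\longleftarrow M\longrightarrow S_1.
\]
The pair $(O,M)$ is cofibrant, since a lifting problem can be solved first on $O$ and then on $M$. Put $F=F(O,M)$, and let $\theta\colon F\to S$ be adjoint to $(O,M)\to(S_0,S_1)$. We prove the following in section~\ref{sec:equivalence}.

\begin{theorem}\label{thm:generation}
The map $\theta\colon F\to S$ is a weak equivalence.
\end{theorem}

\section{Hochschild cochains from the degree one part}\label{sec:hoch}

\subsection{The ambient categories}

For the formal constructions, let $\calD$ be any complete and cocomplete closed symmetric monoidal category with a strong symmetric monoidal left adjoint $\Top\to\calD$. Thus $\calD$ is enriched, tensored and cotensored over spaces.

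Let $A$ be an $O$ algebra in $\calD$. An \emph{$A$-module} is an object $N$ with unital, associative and equivariant maps $O(Q)\otimes N\otimes A^{\otimes(Q\setminus q)}\to N$, for $q\in Q$. For modules $N'$ and $N$, let $\underline{\hom}_A(N',N)\in\calD$ be the equalizer representing $A$-linear maps $B\otimes N'\to N$ as a functor of $B$.

\begin{notation}\label{not:C}
The letter $\calC$ denotes a cofibrantly generated symmetric monoidal model category with a strong symmetric monoidal left Quillen functor $\Top\to\calC$; see \cite[section 4.2]{Hov}. In particular its unit is cofibrant. We assume that $O$ algebras in $\calC$, and modules over the algebra $A$ in question, form model categories with the weak equivalences and fibrations of $\calC$. These are among the hypotheses of \cite{Tho}.
\end{notation}

\begin{definition}
A \emph{Hochschild cochain object} of an $O$ algebra $A$ in $\calC$ is an object $\underline{\hom}_A(A^c,A^f)$, where $A^c$ and $A^f$ are cofibrant and fibrant replacements of $A$ as an $A$-module.
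\end{definition}

\subsection{A cofibrant model for $A$}

For $N\in\calD$, the spaces $\map(A^{\otimes Q},N)$ form a right $O$ module. This functor of $N$ has a left adjoint, the relative tensor product $-\otimes_OA$, and $O\otimes_OA=A$. If $N$ is an $A$-module, then $\map(A^{\otimes\bullet},N)$ is a bimodule. Likewise, the left action on a bimodule makes its tensor product with $A$ an $A$-module, and the adjunction lifts to one between bimodules and $A$-modules. Put
\[
A^{sc}=M\otimes_OA,\qquad \Hoch(A)=\underline{\hom}_A(A^{sc},A).
\]
Writing $\Bimod$ for the space of bimodule maps, we obtain a homeomorphism
\begin{equation}\label{eq:represent}
\map(B,\Hoch(A))\cong\Bimod\big(M,\map(B\otimes A^{\otimes\bullet},A)\big),
\end{equation}
natural in $B\in\calD$.

\begin{lemma}\label{lem:cofibrant}
A cofibrant $O$ algebra $A$ in $\calC$ is cofibrant in $\calC$. The bimodule $M$ is cofibrant as a right module.
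\end{lemma}

\begin{proof}
Choose a trivial fibration $\pi\colon A'\to A$ in $\calC$ with $A'$ cofibrant. Consider the operad of pairs $(o,f)$, where $o\in O(Q)$ and $f\colon A'^{\otimes Q}\to A'$ satisfies $\pi f=o\,\pi^{\otimes Q}$. Its projection to $O$ is a trivial fibration because $A'^{\otimes Q}$ is cofibrant. Since $O$ is cofibrant, the projection has a section, which makes $\pi$ a trivial fibration of algebras. So $\pi$ has a section, and $A$ is a retract of $A'$.

Similarly, choose a trivial fibration of right modules $\pi\colon N\to M$ with $N$ cofibrant. Write $N[J]$ for the right module $N(J\sqcup-)$. Let $O'(Q)$ be the space of tuples $(o,(\lambda_q)_{q\in Q})$, where $o\in O(Q)$ and $\lambda_q\colon N\to N[Q\setminus q]$ is a right module map with $\pi\lambda_q(\nu)=o\circ_q\pi(\nu)$. These spaces form an operad. The composite at $p\in Q$ of $(o,\lambda)$ and $(o',\lambda')\in O'(Q')$ lies over $o\circ_po'$ and has components
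\[
\nu\mapsto\lambda_q(\nu)\circ_po'\quad(q\in Q\setminus p),\qquad
\nu\mapsto\lambda_p(\lambda'_q(\nu))\quad(q\in Q').
\]
The projection $O'(Q)\to O(Q)$ is pulled back from the product of the trivial fibrations $\map(N,N[Q\setminus q])\to\map(N,M[Q\setminus q])$. So $O'\to O$ has a section. Setting $o\circ_q\nu=\lambda_q(\nu)$ makes $N$ a bimodule and $\pi$ a trivial fibration of bimodules. Hence $M$ is a retract of $N$.
\end{proof}

\begin{proposition}\label{prop:hoch}
If $A$ is a cofibrant and fibrant $O$ algebra in $\calC$, then $\Hoch(A)$ is a Hochschild cochain object of $A$.
\end{proposition}

\begin{proof}
Every $A^{\otimes Q}$ is cofibrant by lemma~\ref{lem:cofibrant}. So $-\otimes_OA$ is left Quillen, both from bimodules to $A$-modules and from right modules to $\calC$. The first fact shows that $A^{sc}$ is a cofibrant $A$-module. Now $M\to O$ is a weak equivalence of cofibrant right modules, by lemma~\ref{lem:cofibrant} and because $O$ is free on its identity. So the second fact shows that the $A$-module map $A^{sc}\to A$ is a weak equivalence. Finally, $A$ is a fibrant $A$-module.
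\end{proof}

\section{The universal property}\label{sec:universal}

We first describe the operations that act on the full labels of $F$. Put
\[
\Sub(P)=\Bimod(M,F_P).
\]
Let $f\in F(P,Q)$, and let $\varphi=(\varphi_i)_{i\in P}$ with $\varphi_i\in\Sub(P_i)$. Define $f\cdot\varphi\in F(\coprod_iP_i,Q)$ as follows. In a tree representing $f$, replace the decoration $\mu_i\in M$ of the vertex $i$ by $\varphi_i(\mu_i)$, and compose in $F$. This respects the relations because the $\varphi_i$ are bimodule maps. It is continuous, commutes with the compositions $\circ_q$, and is the identity in degree $0$.

Define composition in $\Sub$ by $(\psi\circ\varphi)(\mu)=\psi(\mu)\cdot\varphi$. The unit is the identification $M=F_1$. We have $(f\cdot\psi)\cdot\varphi=f\cdot(\psi\circ\varphi)$, since both sides commute with composition in $f$ and they agree on $O$ and $M$. Thus $\Sub$ is an operad acting on $F$. Any operad map $E\to\Sub$ gives a two-colored operad $F\rtimes E$.

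\begin{proposition}\label{prop:universal}
Let $A$ be an $O$ algebra in $\calD$, and let $E\to\Sub$ be a map of operads. Then $H=\Hoch(A)$ is an $E$ algebra acting on $A$, and pulling back this action is an isomorphism
\[
\Alg_E(\calD)_{/H}\cong\Alg^A_{F\rtimes E}(\calD).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:represent} and the freeness of $F$, maps $g\colon B\to H$ in $\calD$ correspond bijectively to maps of graded operads
\[
\hat g\colon F\to\End(B,A)
\]
extending the $O$ algebra structure of $A$. Let $\alpha$ correspond to $\id_H$. By naturality, $\hat g(f)=\alpha(f)\circ g^{\otimes P}$ for $f\in F_P$. Here and below we omit identity maps on the factors $A$.

For $\varphi\in\Sub(P)$, the composite $\alpha\varphi$ is a bimodule map $M\to\End(H,A)_P$. By \eqref{eq:represent} there is a unique $\varphi_H\colon H^{\otimes P}\to H$, depending continuously on $\varphi$, such that
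\begin{equation}\label{eq:phiH}
\alpha(\mu)\circ\varphi_H=\alpha(\varphi(\mu))\qquad\text{for all }\mu\in M.
\end{equation}
Since $O$ and $M$ generate $F$, it follows that
\begin{equation}\label{eq:phiH2}
\alpha(f)\circ\bigotimes\nolimits_i(\varphi_i)_H=\alpha(f\cdot\varphi)
\end{equation}
for all $f\in F$ and all families $\varphi=(\varphi_i)$. Taking $f=\psi(\mu)$ and using uniqueness in \eqref{eq:phiH} gives $(\psi\circ\varphi)_H=\psi_H\circ\bigotimes_i(\varphi_i)_H$. Units and permutations are preserved by the same uniqueness. So $H$ is a $\Sub$ algebra, hence an $E$ algebra, and \eqref{eq:phiH2} says that $\alpha$ is an action.

Now let $B$ be an $E$ algebra and $g\colon B\to H$ a map in $\calD$. It is enough to test on the generators $M$ whether $\hat g$ commutes with the actions of $E$. The condition is that $\hat g(\mu)\circ e_B=\hat g(\mu\cdot e)$ for all $\mu\in M$ and $e\in E(P)$. By \eqref{eq:phiH} this reads
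\[
\alpha(\mu)\circ g\circ e_B=\alpha(\mu)\circ e_H\circ g^{\otimes P}.
\]
By \eqref{eq:represent} it holds for all $\mu$ exactly when $g\circ e_B=e_H\circ g^{\otimes P}$. So $\hat g$ is an action exactly when $g$ is a map of $E$ algebras. Finally, an $E$ algebra map $k\colon B\to B'$ is a morphism from the action $\hat g$ to the action $\hat g'$ exactly when $\hat g=\widehat{g'k}$, that is, when $g=g'k$.
\end{proof}

\section{The $E_d$ structure on $\Hoch(A)$}\label{sec:Ed}

It remains to map $\E$ to $\Sub$ in such a way that $F\rtimes\E$ is a model of the swiss cheese operad. We do this by applying section~\ref{sec:universal} to the tautological swiss cheese algebra.

\begin{proposition}\label{prop:zigzag}
There are an operad map $\E\to\Sub$ and weak equivalences of two-colored operads
\[
SC_d\longleftarrow S\rtimes\E\longrightarrow X\rtimes\E\longleftarrow F\rtimes\E.
\]
\end{proposition}

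\begin{proof}
Let $\Theta$ be the topological symmetric monoidal category associated with $SC_d$, whose objects are finite sets of full and half labels. Let $\calD$ be the category of continuous functors $\Theta^{op}\to\Top$, with the Day convolution product \cite{Day}. The Yoneda embedding is fully faithful and strong symmetric monoidal. So the objects $B,A\in\calD$ represented by one full label and one half label satisfy
\[
\map(B^{\otimes P},B)=E_d(P),\qquad\End(B,A)=S.
\]
Regard $A$ as an $O$ algebra through $O\to S_0$, and put $H=\Hoch(A)\in\calD$. There is a unique map $g\colon B\to H$ with $\hat g=\theta$.

Let $Z=B\times_HH^{[0,1]}$ be the mapping path space of $g$. It has a projection $r\colon Z\to B$, an endpoint map $e\colon Z\to H$, and an inclusion of constant paths $\iota\colon B\to Z$. These satisfy $r\iota=\id$, $e\iota=g$ and $\iota r\simeq\id$. Hence $\iota^{\otimes P}$ and $r^{\otimes P}$ are inverse homotopy equivalences.

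Let $\widetilde E(P)$ be the space of triples
\[
(x,\zeta,\varphi)\in E_d(P)\times\map(Z^{\otimes P},Z)\times\Sub(P)
\]
such that $r\zeta=x\,r^{\otimes P}$ and $e\zeta=\varphi_H\,e^{\otimes P}$. This is a suboperad of the product. Given $x$ and $\varphi$, a choice of $\zeta$ is just a path from $g\,x\,r^{\otimes P}$ to $\varphi_H\,e^{\otimes P}$. Thus $\widetilde E(P)$ is the standard homotopy pullback of
\[
E_d(P)\longrightarrow\map(Z^{\otimes P},H)\longleftarrow\Sub(P).
\]
Follow the right-hand map by restriction along $\iota^{\otimes P}$. By \eqref{eq:represent} and \eqref{eq:phiH}, the composite $\varphi\mapsto\varphi_H\,g^{\otimes P}$ is the map
\[
\theta_*\colon\Bimod(M,F_P)\to\Bimod(M,S_P).
\]
This is a weak equivalence by theorem~\ref{thm:generation}, since $M$ is cofibrant. Therefore $\widetilde E\to E_d$ is a trivial fibration. Lift $\E\to E_d$ to a map $\E\to\widetilde E$. We obtain a map $\E\to\Sub$ and an $\E$ algebra structure on $Z$ for which $r$ and $e$ are algebra maps.

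Put $X=\End(Z,A)$, with $\E$ acting through $Z$. The maps of graded operads
\[
r^*\colon S\to X,\qquad\hat e\colon F\to X
\]
commute with the actions of $\E$, the second by proposition~\ref{prop:universal}. The map $\iota^*\colon X\to S$ is a weak equivalence, and $\iota^*r^*=\id$ and $\iota^*\hat e=\hat g=\theta$. So $r^*$ and $\hat e$ are weak equivalences. Together with $\E\to E_d$, they give the zigzag.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Take $F\rtimes\E$ from proposition~\ref{prop:zigzag}. Apply proposition~\ref{prop:universal} with $\calD=\calC$ and $E=\E$. The object $\Hoch(A)$ appearing there is a Hochschild cochain object by proposition~\ref{prop:hoch}.
\end{proof}

\section{The equivalence $F\to S$}\label{sec:equivalence}

We now prove theorem~\ref{thm:generation} by matching a cover of $F(L)$ with a family of open subsets of $\Conf(L)$. We use the standard \emph{gluing lemma} in the following form. Suppose two spaces have finite covers with the same index set, each by open sets or by CW subcomplexes. A map that respects the covers, and is a weak equivalence on every intersection of one or more members, is a weak equivalence. We also use the following observation three times.

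\begin{lemma}\label{lem:push}
Let $\Omega\subset Y$ be open, and let $\phi_s\colon Y\to Y$, $s\geq1$, be a homotopy with $\phi_1=\id$. Suppose each path $s\mapsto\phi_s(y)$ meets $\Omega$, and stays in $\Omega$ once it is there. Then $\Omega\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
The open sets $\phi_s^{-1}(\Omega)$ increase with $s$ and cover $Y$, so each compact set lies in one of them. Hence each map $(D^k,\partial D^k)\to(Y,\Omega)$ deforms into $\Omega$ through maps of pairs.
\end{proof}

\subsection{Clusters}

Let $L=P\sqcup Q$ and $x\in\Conf(L)$. For a subset $I\subset L$ containing a full label, let $c_I\in\partial\HH$ be the foot of the barycenter of the points $x_i$, $i\in I$. Put
\[
r_I=\max_{i\in I}|x_i-c_I|>0.
\]

\begin{definition}
Let $K\geq3$. The set $I$ is a \emph{$K$-cluster} of $x$ if $|x_j-c_I|>Kr_I$ for all $j\in L\setminus I$.
\end{definition}

\begin{lemma}\label{lem:cluster}
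\begin{enumerate}
\item Two $K$-clusters are disjoint, or one contains the other.
\item Disjoint $K$-clusters $I$ and $J$ satisfy $|c_I-c_J|>r_I+r_J$.
\item Suppose the points of $I$ lie within distance $r$ of some $c\in\partial\HH$, and all other points are farther than $7r$ from $c$. Then $I$ is a $3$-cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ meets $J$ and $r_I\leq r_J$, then every point of $I$ is within $2r_I+r_J\leq Kr_J$ of $c_J$, so $I\subset J$. If $I$ and $J$ are disjoint, add the inequalities $Kr_I<|c_I-c_J|+r_J$ and $Kr_J<|c_I-c_J|+r_I$ to get (2). In (3) we have $|c_I-c|\leq r$. So $r_I\leq2r$, and the other points are farther than $6r$ from $c_I$.
\end{proof}

Let $T$ be a family of proper subsets of $L$, each containing a full label. Let $U_T^K\subset\Conf(L)$ be the open set on which all members of $T$ are $K$-clusters. It is empty unless $T$ is \emph{nested}, meaning that any two members are disjoint or comparable.

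Suppose $T$ is nested and $J\in T\cup\{L\}$. Define a set of labels $J/T$ by collapsing to a single half label each maximal member $I$ of $T$ properly contained in $J$. Placing this new label at $c_I$, and leaving the other points of $J$ where they are, defines a map
\[
\rho_T\colon U_T^K\to\prod_{J\in T\cup\{L\}}\Conf(J/T).
\]

\begin{lemma}\label{lem:rho}
The map $\rho_T$ is a weak equivalence for every $K\geq3$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being trivial. Let $I_1,\dots,I_k$ be the maximal members of $T$, and let $T_a$ consist of the members properly contained in $I_a$. Let $U_a$ be the subspace of $U^K_{T_a}\subset\Conf(I_a)$ on which $c_{I_a}=0$. It is a deformation retract, by translation. Define
\[
\sigma\colon U_T^K\to Y=\Conf(L/T)\times\prod_aU_a,\qquad\sigma(x)=(y,z),
\]
where $y$ is the $L$ component of $\rho_T(x)$ and $z_i=x_i-c_{I_a}$ for $i\in I_a$. Up to translations, which do not affect homotopy classes, $\rho_T$ is $\sigma$ followed by $\id\times\prod_a\rho_{T_a}$. So it suffices to show that $\sigma$ is a weak equivalence.

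Any $(y,z)\in Y$ can be reassembled to a map $x\colon L\to\HH$, with $x_i=y_{I_a}+z_i$ for $i\in I_a$ and $x_j=y_j$ for the remaining labels. Let $\Omega\subset Y$ be the open set on which every $I_a$ satisfies the inequalities defining a $K$-cluster. On $\Omega$ the map $x$ is injective, and we claim that it lies in $U^K_T$. Let $J\in T_a$. Then $c_J$ is within $r_{I_a}$ of $c_{I_a}$. Testing $J$ against a label in $I_a\setminus J$ gives $Kr_J<2r_{I_a}$. So for $j\notin I_a$ we have
\[
|x_j-c_J|>(K-1)r_{I_a}>Kr_J,
\]
which proves the claim. Thus $\sigma$ is a homeomorphism onto $\Omega$.

Apply lemma~\ref{lem:push} to $\phi_s(y,z)=(sy,z)$. The radii $r_{I_a}$ do not change. The distance from $c_{I_a}$ to a point outside $I_a$ is either $s|y_j-y_{I_a}|$, or $|sw+z_i|$ with $w=y_{I_b}-y_{I_a}$, $b\neq a$ and $i\in I_b$. These distances tend to infinity, so every path meets $\Omega$. If $(y,z)\in\Omega$, then $|z_i|<|w|$ by lemma~\ref{lem:cluster}(2), so the distances are nondecreasing for $s\geq1$. Since $\phi_{st}=\phi_s\phi_t$, no path leaves $\Omega$.
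\end{proof}

From now on assume $|P|\geq2$. Call $I\subset L$ \emph{essential} if it contains some but not all of the full labels. A subset \emph{separates} two full labels if it contains exactly one of them. Let $\mathcal T$ be the finite set of nested families of essential subsets in which any two full labels are separated by some member. For $T\in\mathcal T$, each $J/T$ has at most one full label. If $T,T'\in\mathcal T$, then $T\cup T'$ either lies in $\mathcal T$ or is not nested, and $U^K_T\cap U^K_{T'}=U^K_{T\cup T'}$. Put
\[
U^K=\bigcup_{T\in\mathcal T}U_T^K.
\]
By lemma~\ref{lem:cluster}(1), this is the set of configurations in which any two full labels are separated by a $K$-cluster.

\begin{proposition}\label{prop:union}
The inclusion $U^3\subset\Conf(L)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Write $x_i=(u_i,h_i)$ and put $R=7^{|L|}$. Let $V\subset\Conf(L)$ be the open set on which
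\begin{equation}\label{eq:far}
\max(|u_i-u_j|,h_i,h_j)>R\min(h_i,h_j)\qquad\text{for all }i\neq j\text{ in }P.
\end{equation}

First, $V\subset\Conf(L)$ is a weak equivalence. Given $x$, put $\eta=1+\sum_ih_i$, and let $\phi_s$ replace each height $h_i$ by $\eta(h_i/\eta)^s$. Distinct points stay distinct. As $s$ grows, the positive heights decrease to $0$, and the ratio of the larger to the smaller of two unequal heights increases to infinity. Points of equal height have $u_i\neq u_j$. So each inequality in \eqref{eq:far} eventually holds, and persists once it holds. Lemma~\ref{lem:push} applies.

Second, $V\subset U^3$. Let $x\in V$, and let $i\neq j$ be full labels with $h_i\leq h_j$. Let $c$ be the foot of $x_i$. Then $|x_i-c|=h_i$ and $|x_j-c|>Rh_i$. Consider the $|L|$ shells
\[
\{p\in\HH: 7^kh_i<|p-c|\leq7^{k+1}h_i\},\qquad0\leq k<|L|.
\]
None contains $x_i$, so one of them contains no point of $x$. The points enclosed by that shell include $x_i$ but not $x_j$. They form a $3$-cluster by lemma~\ref{lem:cluster}(3).

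Third, $U^K\subset V$ for $K=2R+1$. If a $K$-cluster $I$ contains the full label $i$ but not the full label $j$, then $|x_i-x_j|>(K-1)r_I\geq2Rh_i$. This implies \eqref{eq:far}, whose left side is at least $\frac12|x_i-x_j|$.

We now have inclusions
\[
U^K\subset V\subset U^3\subset\Conf(L).
\]
Each $U_T^K\subset U^3_T$ is a weak equivalence by lemma~\ref{lem:rho}, so $U^K\subset U^3$ is one by the gluing lemma. Since $V\subset\Conf(L)$ is also a weak equivalence, the two-out-of-six property shows that all three inclusions are.
\end{proof}

\subsection{Composites of half-disks}

To make composition produce clusters, we leave room around the half-disks. Let $S'\subset S$ consist of the configurations in which each half-disk, when enlarged by a factor of $7$ about its center, still misses all the other disks and half-disks. The enlargement may leave the unit half-disk. Enlargement preserves inclusions of half-disks, so $S'$ is a graded suboperad. The inclusion $S'\subset S$ is a weak equivalence, by lemma~\ref{lem:push} applied to the homotopy that divides all radii by $s$.

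For $T\in\mathcal T$, composing along $T$ and then taking centers defines a map
\[
\gamma_T\colon\prod_{J\in T\cup\{L\}}S'(J/T)\to\Conf(L).
\]

\begin{lemma}\label{lem:gamma}
The map $\gamma_T$ takes values in $U^3_T$ and is a weak equivalence to that space.
\end{lemma}

\begin{proof}
In the composite of $(\xi_J)_J$, each $J\in T\cup\{L\}$ has its own half-disk $b_J$, which contains the disks labeled by $J$. The enlargement of $b_J$ misses the remaining disks. So the first claim follows from lemma~\ref{lem:cluster}(3).

By lemma~\ref{lem:rho}, it now suffices to show that $\rho_T\gamma_T$ is homotopic to the product of the center maps. Consider its $J$ component. For each $I$ collapsed in $J/T$, the point $c_I$ lies on the flat face of $b_I$. Slide it linearly to the center of $b_I$. No points collide, since the disks involved are disjoint. The result is the configuration of centers of $\xi_J$, transformed by the translation and dilation that carry the unit half-disk to $b_J$. Deform this transformation linearly to the identity.
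\end{proof}

\subsection{Trees}

Theorem~\ref{thm:generation} does not depend on the choice of a cofibrant pair with a weak equivalence to $(S_0,S_1)$. Indeed, any two choices map by weak equivalences over $(S_0,S_1)$ to a cofibrant pair with a trivial fibration to $(S_0,S_1)$. The left Quillen functor $F(-,-)$ preserves weak equivalences between cofibrant pairs.

We may therefore make a convenient choice. By the small object argument, there is a pair in simplicial sets, built by attaching free cells, with a weak equivalence to $(\Sing S'_0,\Sing S'_1)$. Let $G$ be the simplicial graded operad that it generates. Realization preserves colimits and finite products. So the realized pair is cofibrant and generates $|G|$. We must show that the resulting map $\theta\colon|G|\to S'$ is a weak equivalence. We know this in degrees $0$ and $1$.

In each simplicial dimension, attaching a cell adjoins free generators. Thus, in each dimension, $G$ is a free graded operad on generators of degree $0$ and $1$. A simplex of $G(L)$ is then uniquely a tree with vertices decorated by generators, with its leaves labeled by $Q$ and its vertices of degree $1$ labeled by $P$. The \emph{content} of an edge is the set of labels above it, the root being at the bottom.

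For a family $T$ of essential subsets, let $G_T\subset G(L)$ consist of the trees that have an edge of content $I$ for every $I\in T$. It is empty unless $T$ is nested. If $T$ is nested, it is the image of the composition map
\[
\kappa_T\colon\prod_{J\in T\cup\{L\}}G(J/T)\to G(L),
\]
and so it is a simplicial subset. Clearly $G_T\cap G_{T'}=G_{T\cup T'}$. Each vertex carries at most one full label, so the essential contents of the edges of a tree separate any two full labels. Hence
\begin{equation}\label{eq:cover}
G(L)=\bigcup_{T\in\mathcal T}G_T.
\end{equation}

\begin{lemma}\label{lem:kappa}
For $T\in\mathcal T$, the map $\kappa_T$ is a weak equivalence onto $G_T$.
\end{lemma}

\begin{proof}
Let $\Lambda=G(\emptyset,\{q\})$. This simplicial monoid is weakly contractible, since $S'(\emptyset,\{q\})$ is contractible. In a given tree, the edges of content $I$ lie on the path from any full label of $I$ to the root, so they are linearly ordered. The part of the tree between two of them is an element of $\Lambda$.

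Let $Y_p$ consist of the trees in $G_T$ equipped, for each $I\in T$, with a weakly increasing sequence of $p+1$ edges of content $I$. Cutting along these edges gives a bijection
\[
Y_p\cong\Big(\prod_{J\in T\cup\{L\}}G(J/T)\Big)\times(\Lambda^p)^T,
\]
which makes $Y_p$ a simplicial set. Omitting a term of the sequences composes adjacent pieces, and repeating a term inserts identities. So $Y_\bullet$ is a bisimplicial set, and $\kappa_T$ factors as
\[
Y_0\to\operatorname{diag}Y_\bullet\to G_T.
\]
The degeneracies $Y_0\to Y_p$ are weak equivalences because $\Lambda$ is weakly contractible. Next fix a simplicial dimension of $G$. The fiber of $Y_\bullet$ over a tree is the nerve of a product of nonempty linearly ordered sets, which is contractible. A map of bisimplicial sets that is a levelwise weak equivalence in either direction induces a weak equivalence of diagonals. So both maps are weak equivalences.
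\end{proof}

\subsection{Comparing the covers}

\begin{proof}[Proof of theorem~\ref{thm:generation}]
Let $L=P\sqcup Q$ with $|P|\geq2$. Let $\beta\colon|G(L)|\to\Conf(L)$ be $\theta$ followed by the center map. It suffices to show that $\beta$ is a weak equivalence.

For $T\in\mathcal T$ we have
\[
\beta\circ|\kappa_T|=\gamma_T\circ\prod_{J\in T\cup\{L\}}\theta.
\]
The product on the right is a weak equivalence, since each $J/T$ has at most one full label. By lemmas~\ref{lem:gamma} and~\ref{lem:kappa}, $\beta$ restricts to a weak equivalence $|G_T|\to U^3_T$. Any intersection of members of the cover \eqref{eq:cover} either is again a member, or is empty along with the corresponding intersection of the $U^3_T$. So $\beta\colon|G(L)|\to U^3$ is a weak equivalence by the gluing lemma. Proposition~\ref{prop:union} completes the proof.
\end{proof}

\begin{example}
Take $P=\{1,2\}$ and $Q=\emptyset$. The pieces $G_{\{\{1\}\}}$ and $G_{\{\{2\}\}}$ are contractible, and their intersection has the homotopy type of $E_{d-1}(2)$, a $(d-2)$-sphere. They are the two hemispheres of the $(d-1)$-sphere $S(P,\emptyset)\simeq E_d(2)$. For $d=2$ they are the two brace operations on Hochschild cochains, which join the cup product to its opposite.
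\end{example}

\end{document}
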